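\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Chaos at Arbitrarily Small Amplitudes for Two Bodies Swinging on a Rod}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of two bodies swinging on a rod have indicated chaos at large deviation angles and quasi-periodic motion at small ones. We prove that the two regimes coexist at arbitrarily small angles. For any radius of the rod and nearly equal masses, every small energy level $E$ lying sufficiently far above the mass difference carries invariant tori of positive measure and a compact invariant set of positive topological entropy. Every motion in that set has a maximal Lyapunov exponent of order $\sqrt E$. Both loads swing, the rope stays taut, and the motion never ends. We also find the onset of chaos for loads that keep away from the rod. As the relative mass difference $\mu$ tends to zero, the least amplitude of a chaotic motion and the least amplitude of any never-ending motion are both asymptotic to $2\sqrt\mu$. The proofs use no numerical computation.
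\end{abstract}

\noindent\textbf{Keywords:} Chaos, coupled oscillators, Lyapunov exponent, KAM tori, swinging Atwood machine

\section{Introduction}

Pendulum systems are among the simplest mechanical devices that behave chaotically. Their chaos is usually seen at large amplitudes, as in the double pendulum \cite{yorke}, and it is much easier to observe than to prove.

Osmanov and Khomeriki \cite{OK} studied two loads joined by a rope that slides without friction over a horizontal rod. Both loads swing, so there are three degrees of freedom. The motion ends if a load reaches the rod, or if the rope goes slack or leaves the rod. From Poincar\'e sections and finite-time Lyapunov exponents they concluded that the system is chaotic, apart from marginal quasi-periodic cases at small angles. Since the lifetime depends sensitively on the initial data, such computations cannot decide whether any chaotic motion lasts forever.

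When only one load swings, the system is a swinging Atwood machine \cite{TAG}. Transverse heteroclinic orbits of that machine were studied in \cite{CNT}. Non-integrability has been proved for it, outside one exceptional case, and for several generalizations \cite{CNT,Pujol,MS,SM,SB}. Non-integrability does not by itself give chaotic motions that avoid the rod and keep the rope taut. For two swinging loads of equal mass and point-like pulleys, Prokopenya \cite{Pr1,Pr2} constructed periodic motions as power series in the amplitude. We know of no earlier proof of chaos, or of a positive-measure set of never-ending motions, with both loads swinging.

Here we prove both, and we show that small angles are no exception to chaos. Near the 1:1 resonance of the two pendula, their phase difference obeys a fourth-order pendulum equation in which no small parameter remains. We prove that this equation has transverse homoclinic orbits over the whole relevant range of its parameter. A variational argument then carries the chaos back to the full system.

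Three ingredients have precedents. The absence of a simple separatrix loop for the fourth-order equation is known \cite{CZ}, and the use of complex time for such questions goes back to \cite{AM}. We include a short proof of the form we need. Passing from split separatrices of a saddle-center to homoclinic orbits of the surrounding periodic orbits is a strategy from celestial mechanics \cite{LMS,BGG}. Minimization over transition times comes from variational work on Arnold diffusion \cite{Bessi,Sl}.

Section 2 gives the equations and states the results. Section 3 treats quasi-periodic motion first, then chaos and the Lyapunov exponent, and finally the amplitude threshold.

\section{Equations of motion}

Let $m_1\le m_2$ be the masses, $L$ the length of the rope and $R$ the radius of the rod. Choose units in which $g$, $(m_1+m_2)/2$ and $(L-\pi R)/2$ equal one. Let $r\ge0$ be the radius in these units, and put $\mu=m_2-m_1$. The deviation angles $\phi_1,\phi_2$ are measured outward from the vertical. The free parts of the rope have lengths
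\[
l_j=s_j+r\phi_j,\qquad s_1=1+x,\quad s_2=1-x,
\]
where $x$ is the displacement of the rope. Load $j$ has height $r\sin\phi_j-l_j\cos\phi_j$ and squared speed $\dot x^2+l_j^2\dot\phi_j^2$. The Hamiltonian is therefore
\begin{equation}\label{H}
\begin{gathered}
H=\frac{p^2}{4}+\mu x+h_1+h_2,\\
h_j=\frac{p_j^2}{2m_jl_j^2}+m_js_j(1-\cos\phi_j)+m_jr(\sin\phi_j-\phi_j\cos\phi_j).
\end{gathered}
\end{equation}
The energy is zero when the loads hang at rest at equal heights. The equations of motion are
\begin{equation}\label{eom}
\begin{gathered}
\frac{d}{dt}(l_j^2\dot\phi_j)=rl_j\dot\phi_j^2-l_j\sin\phi_j,\\
2\ddot x=m_1(l_1\dot\phi_1^2+\cos\phi_1)-m_2(l_2\dot\phi_2^2+\cos\phi_2),
\end{gathered}
\end{equation}
and the tension is $T=m_1(l_1\dot\phi_1^2+\cos\phi_1-\ddot x)$. Up to units and misprinted symbols, these are the equations of \cite{OK}.

Call a motion \emph{everlasting} if it is defined for all real $t$ and if $l_1$, $l_2$, $T$ and the contact angle $\pi-\phi_1-\phi_2$ stay positive. Let $\Phi^t$ be the flow on an energy surface. Denote by $\lambda_-$ and $\lambda_+$ the lower and upper limits, as $t\to\infty$, of the finite-time Lyapunov exponent $t^{-1}\ln\|D\Phi^t\|$.

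\begin{theorem}\label{main}
Fix $r\ge0$ and $0<\nu_0<1/2$. There are $E_0,c,C>0$ such that, whenever $0<E\le E_0$ and $0\le\mu\le\nu_0E$, the surface $H=E$ contains the following two sets of everlasting motions.
\begin{enumerate}
\item[(a)] A set of positive measure filled with three-dimensional quasi-periodic tori, on which $|\phi_j|\le C\sqrt E$.
\item[(b)] A compact invariant set of topological entropy at least $c\sqrt E$. Every motion in it satisfies
\[
c\sqrt E\le\lambda_-\le\lambda_+\le C\sqrt E,\qquad |x|\le C\sqrt E,
\]
\[
\sup_t|\phi_1|=\sqrt{E+2\mu}+O(E),\qquad \sup_t|\phi_2|=\sqrt{E-2\mu}+O(E).
\]
\end{enumerate}
\end{theorem}

The amplitudes in (b) are asymptotically the smallest possible as $\mu/E\to1/2$. Fix $0<\ell<1$, and consider everlasting motions with $l_j\ge\ell$ and $|\phi_j|\le A$ for $j=1,2$ and all $t$. Let $A_{\rm ev}(\mu)$ be the infimum of the $A$ for which such a motion exists. Let $A_{\rm ch}(\mu)$ be the infimum of the $A$ for which there is a compact invariant set of such motions with positive topological entropy.

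\begin{theorem}\label{thr}
For every $r\ge0$ and $0<\ell<1$ one has $A_{\rm ch}(0)=0$ and
\[
\lim_{\mu\to0^+}\frac{A_{\rm ev}(\mu)}{\sqrt\mu}=\lim_{\mu\to0^+}\frac{A_{\rm ch}(\mu)}{\sqrt\mu}=2 .
\]
\end{theorem}

We use action-angle variables, averaging and isoenergetic reduction in their standard forms \cite{AKN}. For frozen $s_j$, the function $h_j$ has a nondegenerate minimum at the origin. There are canonical variables $(q_j,y_j)$, analytic also in the parameters, in which it depends only on $I_j=(q_j^2+y_j^2)/2$. To linear order,
\[
\phi_j=m_j^{-1/2}s_j^{-3/4}q_j,\qquad p_j=m_j^{1/2}s_j^{3/4}y_j .
\]
This linear substitution gives $p_j\,d\phi_j=y_j\,dq_j-\frac34q_jy_j\,ds_j/s_j$. The change of variables becomes canonical in all three degrees of freedom after a corresponding shift $p=P+\Pi$. With $q_j=\sqrt{2I_j}\sin\alpha_j$ and $y_j=\sqrt{2I_j}\cos\alpha_j$, we obtain
\begin{equation}\label{aa}
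\begin{gathered}
H=\frac{(P+\Pi)^2}{4}+\mu x+\sum_{j}\Big(\frac{I_j}{\sqrt{s_j}}+O(I_j^2)\Big),\\
\Pi=\frac34\Big(\frac{I_1}{s_1}\sin2\alpha_1-\frac{I_2}{s_2}\sin2\alpha_2\Big)+O(|I|^{3/2}).
\end{gathered}
\end{equation}
The terms $O(I_j^2)$ do not depend on the phases, and $\Pi$ is analytic in $(q,y,x)$. From now on
\[
\varepsilon=\sqrt E,\qquad \nu=\mu/E\in[0,\nu_0],\qquad c_{1,2}=\tfrac12\pm\nu .
\]
All the motions constructed below have $I_j=O(\varepsilon^2)$ and small $|x|$. By \eqref{eom} they have $T=1+O(\varepsilon^2)$, so they are everlasting.

\section{Quasi-Periodic and Chaotic Regimes}

\subsection{Quasi-periodic motion}

We prove Theorem \ref{main}(a). Put $I_j=\varepsilon^2\hat I_j$ and $P=\varepsilon\hat P$. Then
\[
H/\varepsilon^2=\hat H+O(\varepsilon),\qquad \hat H=\frac{\hat P^2}{4}+\nu x+\frac{\hat I_1}{\sqrt{1+x}}+\frac{\hat I_2}{\sqrt{1-x}},
\]
and the symplectic form is $\sum d\hat I_j\wedge d\alpha_j+\varepsilon^{-1}d\hat P\wedge dx$. The function $\hat H$ is strictly convex in $(x,\hat P)$. Let $K$ be the action of the oscillation about its minimum.

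We first check that the surface $\hat H=1$ in the space $(\hat I_1,\hat I_2,K)$ has nonzero Gaussian curvature at $(c_1,c_2,0)$. Put $\hat I=\hat I_1+\hat I_2$ and $D=\hat I_1-\hat I_2-2\nu$. Solving $\hat H=1$ gives
\[
1-\hat I=\frac{\hat P^2}{4}+\frac{3x^2}{8}-\frac{Dx}{2}-\frac{5\nu}{8}x^3+\frac{17}{128}x^4-\frac{3}{32}\hat P^2x^2+\dots
\]
The omitted terms are a multiple of $Dx^3$ and terms of degree at least five. The minimum lies at $x=2D/3+O(D^2)$. For this quadratic part, a perturbation $b_1x^3+b_2x^4+b_3\hat P^2x^2$ contributes $(b_2+\frac12b_3-\frac{10}{3}b_1^2)K^2$ to the Birkhoff normal form. Hence, up to cubic terms in $(D,K)$,
\[
1-\hat I=\sqrt{\tfrac38}\Big(1-\frac{5\nu}{3}D\Big)K-\frac{D^2}{6}+\Big(\frac{11}{128}-\frac{125\nu^2}{96}\Big)K^2 .
\]
The Hessian determinant is $-\frac{11}{192}-\frac{25}{144}\nu^2$, which never vanishes.

Fix a small $x_0$ for which $\sqrt{(1+x_0)/(1-x_0)}$ is irrational. Choose the actions so that $\hat H$ has minimum value $1$ at $x=x_0$. They are close to $(c_1,c_2)$, so the curvature is still nonzero.

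Each coefficient of the expansion of $H$ in $\varepsilon$ is a trigonometric polynomial in $\alpha_1,\alpha_2$. For any fixed $n$, averaging up to order $n$ therefore involves finitely many divisors, and none vanishes at $x_0$. It makes $H/\varepsilon^2$ independent of the phases up to $O(\varepsilon^n)$, on a complex neighborhood that does not depend on $\varepsilon$.

Now introduce action-angle variables for $(x,\hat P)$ on a small fixed annulus around the minimum. This shifts the $\alpha_j$ by $\varepsilon^{-1}$ times analytic functions, so the widths of analyticity remain at least a constant times $\varepsilon$. Solving $H=E$ for $\hat I$ puts the energy surface in the form
\[
\mathcal F:=\hat I+k(\hat I_1,K/\varepsilon)+f=0 .
\]
Here $\hat I,\hat I_1,K/\varepsilon$ are canonical actions, $f=O(\varepsilon^n)$ does not depend on $\hat I$, and $|\det k''|\ge{\rm const}\cdot\varepsilon^2$.

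The smallness condition in the isoenergetic KAM theorem of \cite{DG} is polynomial in its data, which gives the following statement. Suppose that $k$ and $f$ are analytic on a complex $\sigma$-neighborhood of the product of a ball of radius $\sigma$ and the torus, with $|k|\le1/\sigma$ and $|\det k''|\ge\sigma$. There is an absolute exponent $n_0$ such that, for small $\sigma$ and $|f|\le\sigma^{n_0}$, the quasi-periodic tori of $\mathcal F$ have positive measure.

Apply this with $\sigma=\varepsilon^3$ and $n>3n_0$. The flows on the levels of $\mathcal F$ are translates of one another in $\hat I$. By Fubini's theorem, the tori have positive measure on $\mathcal F=0$, where the orbits of $\mathcal F$ and $H$ coincide. All estimates are uniform in $\nu\in[0,\nu_0]$. This proves (a).

\subsection{The slow equation at equal lengths}

To look for chaos, put
\[
x=\varepsilon X,\qquad P=\varepsilon^2Y,\qquad I_j=\varepsilon^2c_j+\varepsilon^3N_j .
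\]
In \eqref{aa} the terms $\varepsilon^3X$ cancel, because $c_1-c_2=2\nu$. What remains is
\begin{align*}
\frac{H-E}{\varepsilon^3}=N_1+N_2+\varepsilon\Big[&\tfrac14\big(Y+\tfrac34c_1\sin2\alpha_1-\tfrac34c_2\sin2\alpha_2\big)^2\\
&+\tfrac38X^2-\tfrac12X(N_1-N_2)+{\rm const}\Big]+O(\varepsilon^2).
\end{align*}
Let $\beta=\alpha_1-\alpha_2$, $N=N_1$ and $Z=(X,Y,\beta,N)$. Take $\tau=\varepsilon\alpha_2$ as the new time, so that $d\tau/dt=\varepsilon+O(\varepsilon^2)$. On the surface $H=E$ write $N_1+N_2=-\varepsilon\mathcal H(Z,\tau)$. The motion is Hamiltonian, with form $dY\wedge dX+dN\wedge d\beta$ and with the Hamiltonian $\mathcal H$, which has period $2\pi\varepsilon$ in $\tau$.

Four averaging steps change $Z$ by $O(\varepsilon)$ and push the dependence on $\tau$ to order $\varepsilon^4$. Each derivative in $\tau$ costs a factor $\varepsilon^{-1}$. After dropping a constant, we therefore have
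\begin{equation}\label{avg}
\mathcal H=\mathcal H_0+O(\varepsilon),\qquad \mathcal H_0=\frac{Y^2}{4}+\frac{3X^2}{8}-XN-\frac{9}{64}c_1c_2\cos2\beta .
\end{equation}
The estimate holds in $C^3$ with respect to $(Z,\tau)$, for $Z$ in any fixed compact set.

The equations of $\mathcal H_0$ are
\[
X_\tau=\tfrac12Y,\quad Y_\tau=N-\tfrac34X,\quad \beta_\tau=-X,\quad N_\tau=-\tfrac{9}{32}c_1c_2\sin2\beta .
\]
For $\psi=2\beta$, in the time $\sqrt{3/8}\,\tau$, they are equivalent to
\begin{equation}\label{four}
\psi''''+\psi''=a\sin\psi,\qquad a=2c_1c_2=\tfrac12-2\nu^2\in(0,\tfrac12].
\end{equation}
The Hamiltonian $\mathcal H_0$ is a nonconstant affine function of the first integral
\[
\eta=\tfrac12\psi''^2-\psi'\psi'''-\tfrac12\psi'^2+a(1-\cos\psi).
\]

\subsection{Homoclinic orbits of the slow equation}

\begin{proposition}\label{hom}
For every $0<a\le1/2$, equation \eqref{four}, with $\psi$ taken modulo $4\pi$, has a hyperbolic periodic orbit with the following properties. Its multipliers are positive, its period has nonzero derivative with respect to $\eta$, and it has a homoclinic orbit that is transverse within the level of $\eta$.
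\end{proposition}

\begin{proof}
In this proof $t$ is the time of \eqref{four}. Put
\[
J=\psi'+\psi''',\qquad \rho=\sqrt{\psi''^2+\psi'''^2},\qquad G=\eta-a(1-\cos\psi).
\]
Then
\begin{equation}\label{id}
J'=a\sin\psi,\qquad 2\psi'J=\psi'^2+\psi''^2-2G,\qquad \rho^2=J^2+2G .
\end{equation}
Also, if $d''''+d''=F$ and $d$ decays exponentially at $-\infty$ together with its derivatives, then
\begin{equation}\label{vol}
\begin{gathered}
d(t)=\int_0^\infty(s-\sin s)F(t-s)\,ds,\qquad d'(t)=\int_0^\infty(1-\cos s)F(t-s)\,ds,\\
d'(t)+d'''(t)=\int_0^\infty F(t-s)\,ds .
\end{gathered}
\end{equation}
All three kernels are nonnegative. The origin is a saddle-center with exponents $\pm\lambda$ and $\pm i\omega$, where $\lambda^4+\lambda^2=\omega^4-\omega^2=a$.

\medskip
\emph{Step 1: a family of periodic orbits.}
We look for solutions $\psi_0=\sum_{n\ \rm odd}b_n\sin n\Omega t$. A branch of small solutions, positive on $(0,\pi/\Omega)$, bifurcates from the simple eigenvalue at $\Omega=\omega$. These are the Lyapunov orbits of the origin.

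Consider any nonzero solution of this form with $\Omega>1$, with $\psi_0\ge0$ on $[0,\pi/\Omega]$, and with maximum $B\le\pi/3$. Multiplying \eqref{four} by $\sin\Omega t$ and integrating gives
\begin{equation}\label{Om}
a\,\frac{\sin B}{B}\le\Omega^4-\Omega^2<a .
\end{equation}
The function $\psi_0+\psi_0''$ is convex on $[0,\pi/\Omega]$ and vanishes at both ends, so it is negative inside. Thus $\psi_0$ is strictly concave there, and its positivity is stable under small perturbations. Evaluating $\eta$ at the maximum, we get
\begin{equation}\label{etaB}
\eta>\tfrac12B^2+a(1-\cos B).
\end{equation}

On odd sine series, consider the quadratic form
\[
\int_0^{\pi/\Omega}\Big(f''^2-f'^2-a\frac{\sin\psi_0}{\psi_0}f^2\Big)dt .
\]
It is positive on the harmonics $n\ge3$. Its kernel contains $\psi_0$, whose first harmonic is nonzero. Hence it is nonnegative. Since $\cos\psi_0<\sin\psi_0/\psi_0$ inside the interval, the linearization of \eqref{four} is positive definite on this space.

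The branch therefore continues analytically toward smaller $\Omega$ as long as $B<\pi/3$. By \eqref{Om}, it cannot approach $\Omega=1$, so it stays in a compact set, and it cannot collapse to zero. It must reach $B=\pi/3$, where \eqref{etaB} gives $\eta>\pi^2/18+a/2>3a/2$. Stop at the first value $\Omega_1$ at which $\eta=3a/2$. We obtain periodic orbits $\gamma_\Omega$, for $\Omega_1\le\Omega<\omega$, with
\[
B<\pi/3,\qquad 0<\eta\le3a/2 .
\]

\medskip
\emph{Step 2: the unstable manifolds reach $\psi=\pi$.}
Let $q=a\cos\psi_0$, so that $a/2\le q\le a$. For $\kappa>0$, consider the operator
\[
f\mapsto\int_0^\infty(s-\sin s)e^{-\kappa s}q(t-s)f(t-s)\,ds
\]
on continuous $2\pi/\Omega$-periodic functions. It is compact and strongly positive. Its spectral radius is continuous in $\kappa$ and lies between $\frac12a/(\kappa^4+\kappa^2)$ and $a/(\kappa^4+\kappa^2)$, so it equals one for some $\kappa$. The Krein--Rutman theorem then gives a solution $e^{\kappa t}f(t)$ of the variational equation, with $f$ periodic and positive. Thus $\gamma_\Omega$ is hyperbolic with positive multipliers.

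On one half of its unstable manifold, each solution can be shifted in time so that $d=\psi-\psi_0$ is positive near $-\infty$ and decays there. It satisfies \eqref{vol} with
\[
F=2a\cos\frac{\psi+\psi_0}{2}\,\sin\frac d2 .
\]
Choose $\psi_1\in(2\pi/3,\pi-B)$. As long as $d>0$ and $\psi\le\psi_1$, we have $F>0$. Hence, until $\psi$ reaches $\psi_1$,
\begin{equation}\label{pos}
d>0,\qquad d'>0,\qquad J>J_0:=\psi_0'+\psi_0''' .
\end{equation}
The value $\psi_1$ is reached. Otherwise $F$ would be bounded below by a positive constant for large $t$, and $d$ would be unbounded.

On $[\psi_1,\pi]$ we have $G<0$. By \eqref{id}, $\psi'$ stays positive there and $J\ge\sqrt{-2G}\ge{\rm const}>0$. Since $J=(\psi+\psi'')'$, the solution cannot remain in this interval forever. So it reaches $\pi$, with $\psi'>0$.

On the section $\{\psi=\pi,\ \psi'>0\}$ of a level of $\eta$, use the coordinates $(\psi',\psi'')$. The first intersections just found form a regular closed analytic curve $C_\Omega$, which depends smoothly on $\Omega$.

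The same argument, with $\psi_0=0$, shows that the positive unstable separatrix of the origin increases up to $\pi$. Strong unstable fibers depend continuously on their base points in the center manifold. Therefore, as $\Omega\to\omega$, the curve $C_\Omega$ shrinks to the point where this separatrix meets the section.

\medskip
\emph{Step 3: at that point $\psi''\ne0$} (compare \cite{CZ}).
Suppose that the separatrix has $\psi(0)=\pi$ and $\psi''(0)=0$. Then $\psi(-t)=2\pi-\psi(t)$ by uniqueness. The solution and its derivatives are bounded on the real axis, so $\psi$ extends holomorphically to a maximal strip $|{\rm Im}\,t|<b$. For very negative ${\rm Re}\,t$ it is an odd power series in $e^{\lambda t}$, with real coefficients and a positive leading coefficient. Put $b'=\min(b,\pi/2\lambda)$ and $t=t_1+it_2$.

We claim that $0<{\rm Re}\,\psi<\pi$ for $t_1<0$ and $|t_2|<b'$. On each of these horizontal half-lines, ${\rm Re}\,\psi$ is positive and increasing near $-\infty$, locally uniformly in $t_2$. By symmetry it equals $\pi$ at $t_1=0$. Moreover,
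\[
{\rm Re}\sin\psi=\sin({\rm Re}\,\psi)\cosh({\rm Im}\,\psi).
\]
So if $0\le{\rm Re}\,\psi\le\pi$ on the half-line, then \eqref{vol} gives ${\rm Re}\,\psi'>0$ on it, including at $t_1=0$. The set of $t_2$ for which the claim holds is therefore open and closed. It contains $0$, and the claim follows.

By symmetry, $0<{\rm Re}\,\psi<2\pi$ on the strip $|t_2|<b'$. Thus $e^{i\psi/2}$ maps this strip into the upper half-plane and has modulus one on the real axis. The Schwarz--Pick lemma gives $e^{|{\rm Im}\,\psi|/2}\le C/(b'-|t_2|)$, and so
\[
|\sin\psi|\le C^2(b'-|t_2|)^{-2}.
\]
Integrate \eqref{four} vertically from the real axis by variation of constants. The kernel $s-\sin s$ is $O(|s|^3)$, so $\psi$ is bounded on the strip. Then $\sin\psi$ and the first three derivatives of $\psi$ are bounded too. By the local existence theorem, $\psi$ extends to a bounded function on a wider strip.

It follows that $b>\pi/2\lambda$ and that $\psi$ is bounded on the line $t_2=\pi/2\lambda$. On this line $\psi=iW$, where $W$ is real and positive near $-\infty$, and $W''''+W''=a\sinh W$. By \eqref{vol}, $W$ increases without bound. This is a contradiction.

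\medskip
\emph{Step 4: $\psi''$ takes both signs on $C_{\Omega_1}$.}
Here $\eta=3a/2$. We show that $\rho>0$ along each solution of Step 2, up to its arrival at $\pi$. Let $t_0$ be the last zero of $\psi$ before that arrival. For $t\le t_0$, \eqref{pos} gives $0<d\le d(t_0)\le B$. Hence $|\psi|<2\pi/3$, so $G>0$ and $\rho>0$.

The function $J_0$ vanishes at the extrema of $\psi_0$, and $|J_0'|\le a\sin B$. Since $a\le1/2$,
\[
|J_0|\le\frac{\pi}{2\Omega}\,a\sin B<\frac{\pi\sqrt3}{4}\,a<\sqrt a .
\]
Thus $J(t_0)>-\sqrt a$. The quantity $V=J+\rho$ therefore satisfies
\[
V(t_0)=J(t_0)+\sqrt{J(t_0)^2+3a}>\sqrt a .
\]
After $t_0$, and while $\rho>0$, we have $V'=a\sin\psi\,(1+\psi'''/\rho)\ge0$. At a first zero of $\rho$, \eqref{id} would give $V^2=-2G\le a$, which is impossible.

So the vector $(\psi'',\psi''')$ does not vanish on the cylinder between $\gamma_{\Omega_1}$ and $C_{\Omega_1}$. Along $\gamma_{\Omega_1}$ it winds once around zero, because $\psi_0''$ has exactly two zeros per period. It then winds once along $C_{\Omega_1}$ as well.

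\medskip
\emph{Step 5: crossing.}
Let $\Omega_*$ be the supremum of the $\Omega$ for which $\psi''$ takes both signs on $C_\Omega$. This condition is open, and Steps 2--4 give $\Omega_1<\Omega_*<\omega$. On $C_{\Omega_*}$ there is no change of sign, so this curve is tangent to the axis $\psi''=0$ wherever it meets it.

Choose $\Omega$ close to $\Omega_*$ such that both signs occur and $d\eta/d\Omega\ne0$. This is possible because $\eta(\Omega)$ is analytic and nonconstant. Near a point of sign change, $C_\Omega$ is a graph $\psi''=g(\psi')$, where the analytic function $g$ has a zero of finite odd order.

The symmetry $\psi(t)\mapsto2\pi-\psi(-t)$ shows that the graph $\psi''=-g(\psi')$ lies in the stable manifold of $\gamma_\Omega+2\pi$. Modulo $2\pi$, the two graphs form a homoclinic crossing of finite odd order. For an analytic Hamiltonian with two degrees of freedom, such a crossing implies that the same periodic orbit has a transverse homoclinic orbit \cite{CR}.

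Modulo $4\pi$, this orbit lifts either to transverse homoclinic orbits or to a transverse cycle between the two lifts of $\gamma_\Omega$. In the second case, the inclination lemma gives a transverse homoclinic orbit.
\end{proof}

\subsection{Chaos and the Lyapunov exponent of the full system}

Proposition \ref{hom} gives a horseshoe for $\mathcal H_0$. Structural stability does not transfer it to $\mathcal H$, because the value of $\mathcal H_0$ is no longer conserved and may drift. The next proposition selects, for every itinerary, a motion on which the drift stays bounded.

\begin{proposition}\label{pers}
Let $\mathcal H_0$ be an analytic Hamiltonian on $T^*(\mathbb R\times S^1)$ with a periodic orbit $\gamma$ that has the properties in Proposition \ref{hom}. There are a compact set $U$ and numbers $c,\delta_0>0$ for which the following holds. Suppose that $\mathcal H(Z,\tau)$ has period $\delta\le\delta_0$ in $\tau$ and that $\|\mathcal H-\mathcal H_0\|_{C^3(U\times\mathbb R)}\le\delta_0$. Then its flow has a compact invariant set in $U\times\mathbb R/\delta\mathbb Z$ with topological entropy at least $c$. Along every orbit of this set, some tangent vector grows at an exponential rate of at least $c$.
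\end{proposition}

\begin{proof}
Let $e$ be the value of $\mathcal H_0$, with $e=0$ on $\gamma$. Let $\Theta(e)$ be the period of the continuation of $\gamma$. We assume $\Theta'(0)>0$. For the other sign, replace minima by maxima below.

\medskip
\emph{Passage maps.}
Take a small three-dimensional section $\Sigma$ through a point of the homoclinic orbit. Choose coordinates $(u,v,e)$ on it in which the symplectic form restricts to $dv\wedge du$. By transversality, we can arrange that the stable and unstable directions at the origin are the $u$- and $v$-axes. The stable and unstable manifolds of the periodic orbits then meet $\Sigma$ in graphs $v=w^s(u,e)$ and $u=w^u(v,e)$. Choose a small box $|u|,|v|\le b$, $|e|\le b'$, on which
\[
|w^{s}|,\,|w^u|\le b/4,\qquad |\partial_uw^s|,\,|\partial_vw^u|\le1/8,\qquad \Theta'>0 .
\]

Consider an orbit of $\mathcal H_0$ that leaves the box at $(u,v,e,\tau)$, makes $k$ turns near $\gamma$, and first returns at $(u',v',e',\tau')$. As $k\to\infty$,
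\begin{equation}\label{cross}
\begin{gathered}
v=w^s(u,e)+o(1),\qquad u'=w^u(v',e)+o(1),\\
e'=e,\qquad \tau'-\tau=k\Theta(e)+O(1),
\end{gathered}
\end{equation}
in $C^1$ with respect to $(u,v',e)$.

To see this, use Moser's coordinates \cite{Moser}, in which one turn is the map $(\xi,\zeta)\mapsto(\xi/\Lambda,\Lambda\zeta)$ with $\Lambda=\Lambda(\xi\zeta,e)>1$. The entry point is determined by $(u,\zeta_0,e)$ and the exit point by $(v',\xi_k,e)$. The equations $\zeta_0=\Lambda^{-k}\zeta_k$ and $\xi_k=\Lambda^{-k}\xi_0$ define a contraction for $(\zeta_0,\xi_k)$, whose solution is exponentially small in $C^1$. The time of the $j$th turn differs from $\Theta(e)$ by a quantity whose $C^1$ norm is exponentially small in $\min(j,k-j)$. Summing gives \eqref{cross}.

For large $k$ and $\tau'-\tau$ in the interval $\mathcal I_k=k\,\Theta([-b'/2,b'/2])$, the last equation of \eqref{cross} determines $e$. Its derivatives in $u$ and $v'$ are $O(1/k)$. So $(u,v',\tau,\tau')$ can be used as independent variables, and then:
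\begin{enumerate}
\item[(i)] $|v|,|u'|<b/2$, and the derivative of $(v,u')$ with respect to $(u,v')$ has norm less than $1/2$ in the maximum norm;
\item[(ii)] $e'<0$ near the left end of $\mathcal I_k$, and $e'>0$ near the right end.
\end{enumerate}
Fix a large $k$, and use only passages with $k$ or $2k$ turns. For small $b'$, the intervals $\mathcal I_k$ and $\mathcal I_{2k}$ are disjoint.

For the perturbed system, use $e=\mathcal H(Z,\tau)$ as a coordinate on $\Sigma\times\mathbb R$. The passage times are bounded, so the two passage maps are $C^1$-close to the unperturbed ones. For small $\delta_0$, (i) still holds, and (ii) holds within distance $\delta$ of the ends.

On $\Sigma\times\mathbb R$, the Poincar\'e--Cartan form equals $v\,du-e\,d\tau$ plus the differential of a function of $Z$. The action integral therefore gives generating functions $S_k$ and $S_{2k}$ of $(u,v',\tau,\tau')$, with
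\[
dS=v\,du+u'\,dv'+e'\,d\tau'-e\,d\tau .
\]
They are unchanged when $\delta$ is added to both $\tau$ and $\tau'$.

\medskip
\emph{Every itinerary occurs.}
Take any word $k_0,\dots,k_{n-1}$ in the symbols $k$ and $2k$. Put $u_0=v_n=0$ and $z=(u_j,v_j)_{j=1}^{n-1}$. For $\tau_{j+1}-\tau_j\in\mathcal I_{k_j}$, define
\[
\mathcal W(z,\boldsymbol\tau)=\sum_{j=0}^{n-1}S_{k_j}(u_j,v_{j+1},\tau_j,\tau_{j+1})-\sum_{j=1}^{n-1}u_jv_j .
\]
By (i), the equation $\partial_z\mathcal W=0$ is the fixed-point equation of a contraction of the cube $|u_j|,|v_j|\le b$ into its interior. Let $z(\boldsymbol\tau)$ be its solution. The function $\overline{\mathcal W}(\boldsymbol\tau)=\mathcal W(z(\boldsymbol\tau),\boldsymbol\tau)$ is invariant under a common shift of the times by $\delta$, so it attains a minimum.

Suppose that, at the minimum, $\tau_{j+1}-\tau_j$ is the right end of its interval. Subtract $\delta$ from $\tau_{j+1},\dots,\tau_n$, and call the result $\tilde{\boldsymbol\tau}$. By periodicity, only the $j$th term of $\mathcal W$ changes. By (ii),
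\[
\mathcal W(z,\tilde{\boldsymbol\tau})<\mathcal W(z,\boldsymbol\tau)\quad\text{for every }z .
\]
For $0\le s\le1$, the function $(1-s)\mathcal W(\cdot,\boldsymbol\tau)+s\mathcal W(\cdot,\tilde{\boldsymbol\tau})$ has a unique critical point $z_s$, since a convex combination of the two contractions is a contraction. The critical value has derivative $\mathcal W(z_s,\tilde{\boldsymbol\tau})-\mathcal W(z_s,\boldsymbol\tau)<0$. Hence $\overline{\mathcal W}(\tilde{\boldsymbol\tau})<\overline{\mathcal W}(\boldsymbol\tau)$, a contradiction. The left end is excluded in the same way.

The minimum is thus interior. The equations $\partial_z\mathcal W=0$ match $u$ and $v$ between consecutive passages, and the equations $\partial_{\tau_j}\mathcal W=0$ match $e$. So the passages join into a true orbit.

By compactness, every two-sided infinite word is realized too. The points of $\Sigma\times\mathbb R/\delta\mathbb Z$ whose past and future passages are all of the two chosen types form a compact set. The return map on this set has the full shift on two symbols as a continuous factor. The return times are at most $\tau_{\max}=\max\mathcal I_{2k}$, so the flow has entropy at least $\ln2/\tau_{\max}$.

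\medskip
\emph{Expansion.}
Fix $M\ge1$ with $|\partial_ew^s|,|\partial_ew^u|\le M/8$. This constant does not depend on $k$. Consider the cone
\[
|dv|\ge\max\big(|du|,\ M|de|,\ |d\tau|/M'\big).
\]
If $k$ was chosen large enough, the first equation of \eqref{cross} gives $|dv'|\ge4|dv|$ on this cone. If $M'$ is then chosen large enough, the other equations give
\[
\max\big(|du'|,\ M|de'|,\ |d\tau'|/M'\big)\le\tfrac12|dv'| .
\]
For small $\delta_0$, the perturbed maps therefore preserve the cone and multiply $|dv|$ by at least $2$. The growth rate is at least $\ln2/\tau_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By \eqref{avg} and Proposition \ref{hom}, we can apply Proposition \ref{pers} with $\delta=2\pi\varepsilon$. Its hypothesis allows a small change of $\nu$. Finitely many such neighborhoods cover $[0,\nu_0]$, so the constants are uniform.

Since $d\tau/dt=\varepsilon+O(\varepsilon^2)$, the entropy and $\lambda_-$ are at least a constant times $\varepsilon$ in physical time. In the time $\tau$, the variational equation for $Z$ has uniformly bounded coefficients on $U$, which gives $\lambda_+\le C\varepsilon$. Finally, $Z$ is bounded, so $x=O(\varepsilon)$ and
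\[
\phi_j=\varepsilon\sqrt{2c_j}\,\sin\alpha_j+O(\varepsilon^2).
\]
Both phases rotate and $2\varepsilon^2c_{1,2}=E\pm2\mu$, which gives the stated amplitudes.
\end{proof}

\subsection{The amplitude threshold}

\begin{proof}[Proof of Theorem \ref{thr}]
Theorem \ref{main}(b) with $\mu=0$ gives $A_{\rm ch}(0)=0$. With $E=\mu/\nu_0$ it gives
\[
\limsup_{\mu\to0^+}\frac{A_{\rm ch}}{\sqrt\mu}\le\sqrt{2+1/\nu_0},
\]
and the right side tends to $2$ as $\nu_0\to1/2$. Since $A_{\rm ev}\le A_{\rm ch}$, it remains to show that an everlasting motion with $l_j\ge\ell$ and $|\phi_j|\le A$, for small $A$, must have
\begin{equation}\label{nec}
\mu\le\tfrac14A^2+O(A^3).
\end{equation}
The constants below depend only on $r$ and $\ell$. The lengths are bounded above, because $l_1+l_2=2+r(\phi_1+\phi_2)$.

We first bound the velocities. Put $w=l_j^2\dot\phi_j$. While $w\ne0$, the angle $\phi_j$ is monotone, and \eqref{eom} gives
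\[
\Big|\frac{d(w^2)}{d\phi_j}\Big|\le C(w^2+A).
\]
Since $\phi_j$ is bounded, after any given time $w$ either vanishes or comes arbitrarily close to zero. Until then $\phi_j$ changes by at most $2A$. Gronwall's inequality gives $\dot\phi_j=O(A)$ at all times.

The second equation of \eqref{eom} now reads
\begin{equation}\label{xx}
2\ddot x=-\mu+m_1f_1-m_2f_2+O(A^4),\qquad f_j=l_j\dot\phi_j^2-\tfrac12\phi_j^2=O(A^2).
\end{equation}
Since $x$ is bounded, this forces $\mu=O(A^2)$. Then $\ddot x=O(A^2)$, and Landau's inequality gives $\dot x=O(A)$. Hence $\dot l_j=O(A)$.

On a time interval $[t_0,\,t_0+2\pi\sqrt{l_j(t_0)}]$ we thus have $\ddot\phi_j+\phi_j/l_j(t_0)=O(A^2)$. So $\phi_j$ is $O(A^2)$-close in $C^1$ to a harmonic oscillation of some amplitude $A'\le A+O(A^2)$. The mean of $f_j$ over the interval is $A'^2/4+O(A^3)$.

Divide the positive time axis into such intervals, separately for each $j$. The long-time mean of $f_1$ is at most $A^2/4+O(A^3)$, and that of $f_2$ is at least $-O(A^3)$. The mean of $\ddot x$ is zero. Averaging \eqref{xx} and using $m_1\le1$ gives \eqref{nec}.
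\end{proof}

\section{Conclusions}

For any radius of the rod and nearly equal masses, quasi-periodic and chaotic motions of two swinging loads coexist on the same small energy levels, and both last forever. The quasi-periodic motions have positive measure. The chaotic ones have a maximal Lyapunov exponent of the order of the swing amplitude. For equal masses, chaos occurs at arbitrarily small angles. For slightly unequal masses it begins, to leading order, at the amplitude $2\sqrt\mu$ that the lighter load needs in order to hold up the heavier one.

Two questions remain open. We have not shown that the chaotic motions have positive measure. We also have no explicit value of $E_0$, so the theorems do not certify the particular mass ratios simulated in \cite{OK}.

\end{document}
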